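\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\LF}{L\mathbf{KFr}_{\mathit{lf}}}
\newcommand{\LFin}{L\mathbf{KFr}_{\mathit{fin}}}
\newcommand{\FP}{L\mathbf{MA}_{\mathit{fp}}^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\GL}{\mathit{GL}}
\DeclareMathOperator{\Hom}{Hom}

\title{Barr Exactness for Transitive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berardinis and Ghilardi asked for which modal logics $L$ above $K4$ the opposite of the category of profinite $L$-algebras is Barr exact. The answer was known above $S4$. We solve this problem and the corresponding one for finitely presented algebras. In the profinite case, exactness holds if and only if Craig interpolation holds and the finite frames of $L$ avoid four explicit configurations. In the finitely presented case, it holds if and only if $L$ is moreover tabular. Above $\GL$ we list all the logics that are exact in the profinite sense, and there are continuum many. We also show that this property is undecidable above $K4$.
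\end{abstract}

\section{Introduction}

Many metalogical properties of a normal modal logic $L$ are categorical properties of its algebras, and they take their most familiar form in the opposite category. Ghilardi and Zawadowski~\cite{GZ} developed this point of view for $\FP$, the opposite of the category of finitely presented $L$-algebras. De Berardinis and Ghilardi~\cite{DG} carried it over to profinite algebras, which they present as the Lindenbaum algebras of an infinitary calculus. The opposite category is then the category $\LF$ of locally finite Kripke frames for $L$ and p-morphisms. If $L$ extends $K4$, this category is regular exactly when the calculus has Craig interpolation.

\emph{Barr exactness} asks, in addition to regularity, that all equivalence relations be effective. In logical terms this is a form of elimination of imaginaries: whenever a formula defines an equivalence relation between valuations, there must be formulas whose truth sets are complete invariants for it. The requirement is strong, since it turns $\LF$ into a Grothendieck topos. De Berardinis~\cite{DB} proved that just five logics above $S4$ satisfy it. The logic of finite strict linear orders is a further example, and the classification above $K4$ is left open in~\cite[Section 6]{DG}.

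Later work has turned to weaker properties and to completions. Almeida and De Berardinis~\cite{AD} study coequivalence relations for both kinds of algebras and prove that $S5$ is almost Barr exact. Ye~\cite{Ye} passes to the exact completion in the intuitionistic case. The question also has a coalgebraic background: the coalgebras of a suitable functor preserving pullbacks form a topos, while equivalence relations need not be effective if only weak pullbacks are preserved~\cite{JPTWW}.

In this paper we characterize exactness for all logics above $K4$, for both kinds of algebras. After the preliminaries of Section~\ref{sec:pre}, we study in Section~\ref{sec:rigid} the frames on which a p-morphism is determined by its value at a root. We show that they are those that avoid four configurations, which we call \emph{defects}. In Section~\ref{sec:exact} we prove that $\LF$ is exact if and only if Craig interpolation holds and no finite frame for $L$ has a defect (Theorem~\ref{thm:main}). Thus exactness is interpolation together with a condition inherited by all extensions of $L$. It also turns out that only two fixed equivalence relations ever need to be tested.

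The same two relations settle the finitary problem, with no assumption of the finite model property: $\FP$ is exact if and only if $L$ is tabular and $\LF$ is exact (Theorem~\ref{thm:finitary}). So a transitive logic with infinitely many finite rooted frames can be exact only in the infinitary language.

Section~\ref{sec:rare} shows that many such logics are. Above $\GL$ we describe all exact logics by sequences of finite frames that can be chosen one at a time (Theorem~\ref{thm:gl}). Continuum many logics with interpolation were already known there~\cite{Mak}; we obtain continuum many whose frames form a presheaf topos. Above $K4$ we do not replace the interpolation condition by such a list, but we prove that exactness is undecidable (Theorem~\ref{thm:undec}). Section~\ref{sec:concl} explains why transitivity is needed and states some problems.

\section{Locally Finite Transitive Frames}\label{sec:pre}

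We follow the notation of~\cite{DG} and refer to~\cite{CZ} for background. Frames are transitive, except in Section~\ref{sec:concl}, and an \emph{$L$-frame} is a frame validating $L$. We write $\Box^+\varphi$ for $\varphi\wedge\Box\varphi$, and $\Diamond^+$ for the dual. For a point $w$ of a frame $(W,\prec)$ put
\[
R(w)=\{v\mid w\prec v\},\qquad w^*=\{w\}\cup R(w),
\]
\[
C(w)=\{v\in w^*\mid w\in v^*\},\qquad \partial w=w^*\setminus C(w).
\]
We say that $w$ \emph{sees} the points of $R(w)$. The set $C(w)$ is the \emph{cluster} of $w$; it is \emph{proper} if it has more than one point. A frame is \emph{locally finite} if every $w^*$ is finite. A \emph{root} is a point $w$ with $w^*=W$. The roots of a rooted frame form a cluster, and the non-roots form a generated subframe $\partial W$.

A map $f$ is a \emph{p-morphism} if $f(R(w))=R(f(w))$ for all $w$. It then maps $w^*$ onto $f(w)^*$, and clusters into clusters. We call the kernels of p-morphisms \emph{congruences}. They are the equivalence relations under which equivalent points see the same classes. A congruence of a generated subframe, extended by the identity, is a congruence of the whole frame. A \emph{subreduction} of $W$ is a p-morphic image of a generated subframe of $W$.

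Let $\LFin$ be the category of finite $L$-frames. We say that $L$ satisfies (AP) if, for all surjections $f\colon W\to Z$ and $g\colon V\to Z$ in $\LFin$, there are surjections $a\colon A\to W$ and $b\colon A\to V$ in $\LFin$ with $fa=gb$. This is the dual of amalgamation for finite algebras. We use the following results.

\begin{thm}[{\cite[Sections 2 and 5]{DG}}]\label{thm:known}
Let $L\supseteq K4$ have the finite model property.
\begin{enumerate}
\item[\rm(a)] $\LF$ is the Ind-completion of $\LFin$. It is complete and cocomplete, and the forgetful functor to $\Set$ preserves colimits and pullbacks along injections.
\item[\rm(b)] Its epimorphisms are the surjections. Its monomorphisms are the injections, and they are regular.
\item[\rm(c)] $\LF$ is regular if and only if $L$ satisfies {\rm(AP)}, if and only if the global consequence relation of the infinitary calculus for $L$ has Craig interpolation.
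\item[\rm(d)] If $\LF$ is Barr exact, then it is a Grothendieck topos.
\end{enumerate}
\end{thm}

We also need two standard facts about transitive logics.
\begin{enumerate}
\item[(T1)] A finite rooted frame validates the logic of a class of finite frames if and only if it is a subreduction of a member of the class. This follows from the Jankov--Fine formulas~\cite[Chapter 9]{CZ}.
\item[(T2)] A non-tabular normal extension of $K4$ has arbitrarily large finite rooted frames. Indeed it is contained in a pretabular logic, and pretabular extensions of $K4$ have the finite model property; see~\cite{Blok} and~\cite[Chapter 12]{CZ}. We count the inconsistent logic as tabular.
\end{enumerate}

Two distinct points $x,y$ are \emph{fusible} if the equivalence relation that identifies only them is a congruence. Unwinding the definition gives three possibilities, which are variants of the reductions of de Jongh and Troelstra~\cite{dJT}:
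\begin{enumerate}
\item[(F1)] $x$ and $y$ lie in the same cluster;
\item[(F2)] $x$ and $y$ are \emph{twins}: neither sees the other, both or neither are reflexive, and $R(x)\setminus\{x\}=R(y)\setminus\{y\}$;
\item[(F3)] after possibly exchanging them, $x\notin y^*$, $y$ is reflexive and $R(x)\setminus\{x\}=R(y)$.
\end{enumerate}
In (F2) and (F3) we have $C(x)=\{x\}$. Call a finite rooted frame \emph{plain} if no cluster of non-roots is proper.

\begin{lem}\label{lem:plain}
Let $W$ be plain and let $f\colon W\to V$ be a surjective p-morphism.
\begin{enumerate}
\item[\rm(a)] The preimage of a proper cluster of $V$ is the set of roots of $W$. In particular $V$ is plain.
\item[\rm(b)] If $f$ is not injective, then it identifies some fusible pair.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K$ be a proper cluster and $f(w)\in K$. Choose $z\in w^*$ with $f(z)\in K$ and $|z^*|$ least. Every point of $K$ is the image of a successor of $z$, and that successor lies in $C(z)$ by the choice of $z$. So $C(z)$ is proper. Hence $z$ is a root, and so is $w$. Since the roots form a cluster, all of them are mapped into $K$.

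(b) Two roots are fusible, so we may assume that $f$ is injective on the roots, and hence on every cluster. Choose $x\neq y$ with $f(x)=f(y)$ and $|x^*|+|y^*|$ least. They are not both roots, so the cluster of $f(x)$ is a singleton by (a). Therefore $C(x)$ and $C(y)$ are singletons. Given $z\in R(x)$, pick $z'\in R(y)$ with $f(z')=f(z)$. Unless $(z,z')=(x,y)$, we have $|z^*|+|z'^*|<|x^*|+|y^*|$, so that $z=z'$. The same holds with $x$ and $y$ exchanged. Thus $x$ and $y$ see the same classes once they are identified.
\end{proof}

\section{Rigid Frames}\label{sec:rigid}

\begin{defn}
A frame is \emph{rigid} if, for each of its points $w$, any two p-morphisms from $w^*$ to a common frame that agree at $w$ are equal.
\end{defn}

Rigidity passes to subreductions. It also has a categorical meaning: all finite $L$-frames are rigid if and only if the set on which two parallel arrows of $\LF$ agree is always a generated subframe. This says that the forgetful functor $\LF\to\Set$ preserves equalizers.

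For distinct points $x,y$ of $W$, say that $y$ \emph{absorbs} $x$ if the map that sends $x$ to $y$ and fixes all other points is a p-morphism from $W$ onto $W\setminus\{x\}$, with the restricted relation. Two cases are immediate from the definitions. In (F3), $y$ absorbs $x$. And if $x$ is seen only by roots and possibly by itself, then every twin of $x$ absorbs it.

\begin{defn}
A finite rooted frame $W$ \emph{has a defect} if it has one of the following:
\begin{enumerate}
\item[(D1)] three distinct roots;
\item[(D2)] two non-roots whose transposition is an automorphism;
\item[(D3)] a non-root that is absorbed by two distinct non-roots;
\item[(D4)] three distinct reflexive points $r,x,y$ with $r^*=W$, $x^*=W\setminus\{r\}$ and $y^*=W\setminus\{r,x\}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:defect}
A finite frame is rigid if and only if none of its rooted subreductions has a defect.
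\end{thm}

\begin{proof}
Each defect contradicts rigidity. In (D1) and (D2) there is a transposition that fixes a root. In (D3) and (D4) two different absorptions agree at a root; in (D4), both $r$ and $y$ absorb $x$.

Conversely, let $W$ be a smallest non-rigid subreduction of a given frame. Then $W$ has a root $r$, and there are p-morphisms $f\neq g\colon W\to V$ with $f(r)=g(r)$. Take $V$ as small as possible, so that $f$ and $g$ are onto. We assume that $W$ has no defect and derive a contradiction.

The transposition of two points of a cluster is an automorphism. So $W$ is plain, and it has at most two roots. The minimality of $W$ gives:
\begin{enumerate}
\item[(M1)] if $w$ is a non-root and $f(w)=g(w)$, then $f=g$ on $w^*$;
\item[(M2)] the identity is the only congruence contained in the kernels of both $f$ and $g$.
\end{enumerate}
The coequalizer of $f$ and $g$ is not injective. By Lemma~\ref{lem:plain}, $V$ is plain and has a fusible pair $\{u,v\}$. By the minimality of $V$, the maps $f$ and $g$ become equal when $u$ and $v$ are identified. Thus
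\[
A:=f^{-1}\{u,v\}=g^{-1}\{u,v\},
\]
and $f=g$ outside $A$. Call $(f(w),g(w))$ the \emph{label} of $w\in A$.

Suppose first that $u$ and $v$ lie in one cluster. By Lemma~\ref{lem:plain}(a), $A$ consists of the two roots of $W$. Both $f$ and $g$ map it bijectively onto $\{u,v\}$, and they agree at $r$. So $f=g$, a contradiction.

Hence we are in case (F2), or in case (F3) with, say, $u\prec v$. In both cases the clusters of $u$ and $v$ are singletons. On the generated subframe $T=f^{-1}(\partial v)$ we have $f=g$, so $f$ is injective there by (M2). It follows that the points outside $A$ seen by any given point of $A$ are exactly the points of $T$.

\emph{Case {\rm(F2)}.} A point of $A$ sees, within $A$, only points with its own label. So the points with a given label form, together with $T$, a generated subframe on which $f$ and $g$ have the same kernel. By (M2) each label occurs at most once. The points of $A$ are therefore pairwise twins, and in particular non-roots.

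Let $f(x)\neq g(x)$. By (M1), a non-root that sees $x$ lies in $A$, so it equals $x$. If $|A|\geq3$, then $x$ is absorbed by two twins, which is (D3). If $|A|=2$, then $f$ and $g$ are different bijections from $A$ to $\{u,v\}$, so they differ at both points. Each of these is seen only by the roots and possibly by itself, and we have (D2).

\emph{Case {\rm(F3)}.} Given $w\in A$, choose $z\in w^*\cap A$ with $|z^*|$ least. Its label is $(v,v)$, because a point sent to $u$ sees a point sent to $v$, and the latter cannot see it back. The points labelled $(v,v)$ form with $T$ a generated subframe on which $f=g$. By (M2) there is exactly one such point $y$. It is reflexive, $y^*=\{y\}\cup T$, and all points of $A$ see it.

By symmetry we may assume that the label $(u,v)$ occurs. The points with this label form with $y^*$ a generated subframe, on which the kernel of $f$ is contained in that of $g$. By (M2) there is exactly one such point $x$. We have $R(x)\setminus\{x\}=y^*$, and $x$ is reflexive if and only if $u$ is. So $y$ absorbs $x$. The point $x$ is a non-root, since $f$ and $g$ agree at $r$ and differ at $x$, and $y$ does not see $x$. By (M1), a non-root that sees $x$ has label $(u,v)$ or $(v,u)$. The second is impossible, as $v$ does not see $u$. Thus $x$ is seen only by the roots and possibly by itself.

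Now choose $z$ with $g(z)=u$ and $|z^*|$ least. It is different from $x$ and $y$, and the points of $A$ that it sees lie in $C(z)\cup\{x,y\}$. Also $z$ is reflexive if and only if $u$ is.

If $z$ does not see $x$, then it is a non-root, so $C(z)=\{z\}$ and $z$ is a twin of $x$. Then $x$ is absorbed by $y$ and by $z$, which is (D3).

If $z$ sees $x$, then it is a root, and $W=C(z)\cup\{x\}\cup y^*$. As $f(z)$ sees $f(x)=u$, we have $f(z)=u$, and $u$ is reflexive. So $x$ and $z$ are reflexive too. All roots have label $(u,u)$, so $z$ is the only root by (M2). The points $z,x,y$ give (D4).
\end{proof}

\section{Syntactic and Categorical Exactness}\label{sec:exact}

We recall the syntactic description of equivalence relations from~\cite[Section 5]{DG}. Let $\vdash$ be global consequence, and let $X',X''$ be copies of a set $X$ of variables. A formula $\rho(X,X')$ is a \emph{coequivalence relation} over $\tau(X)$ if
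\begin{align*}
\rho(X,X')&\vdash\tau(X)\wedge\tau(X'), & \tau(X)&\vdash\rho(X,X),\\
\rho(X,X')&\vdash\rho(X',X), & \rho(X,X')\wedge\rho(X',X'')&\vdash\rho(X,X'').
\end{align*}
It then defines an equivalence relation on the dual of the algebra presented by $\tau$. This relation is effective if and only if $\rho$ \emph{separates variables}, which means that it is interderivable with a formula
\[
\tau(X)\wedge\tau(X')\wedge\bigwedge_{i\in I}\bigl(\varphi_i(X)\leftrightarrow\varphi_i(X')\bigr).
\]
The reason is that this formula presents the cokernel pair of any algebra morphism that sends the generators of its domain to the $\varphi_i$. For the same reason the description applies to $\FP$, for any normal logic $L$, with finitary formulas and finite sets $X$ and $I$.

In either language we use only the following consequence of separation. Here $v(\varphi)$ is the truth set of $\varphi$ under the valuation $v$.
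\begin{enumerate}
\item[(S)] Let $v,v'$ be valuations of $X$ on a finite $L$-frame that make $\tau$ true everywhere. Then $\rho$ is true everywhere under $(v,v')$ if and only if $v(\varphi_i)=v'(\varphi_i)$ for all $i\in I$.
\end{enumerate}

\subsection{Two coequivalence relations}

Consider the formulas
\begin{align*}
\rho_1&:=(s\to\Box s)\wedge(s\leftrightarrow s')\wedge\bigl(s\vee\Box^+(p\leftrightarrow p')\bigr),\\
\rho_2&:=\bigvee_{j\in\mathbb Z_3}\Box^+\bigwedge_{k\in\mathbb Z_3}(p'_k\leftrightarrow p_{k+j}).
\end{align*}
They are plainly coequivalence relations over $s\to\Box s$ and over $\top$, respectively. On a rooted frame, the first forgets the valuation of $p$ if $s$ holds at the root, and forgets nothing otherwise. The second identifies a triple of subsets with its cyclic permutations.

\begin{lem}\label{lem:test}
Let $L\supseteq K4$, and suppose that $\rho_1$ and $\rho_2$ separate variables, in the finitary or in the infinitary language. Let $(\varphi_i)_{i\in I}$ be separating formulas for $\rho_1$, and let $W$ be a finite rooted $L$-frame.
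\begin{enumerate}
\item[\rm(a)] $W$ has at most two roots.
\item[\rm(b)] If $I$ is finite, then $|W|\leq2|I|$.
\item[\rm(c)] Let $A$ be a finite rooted $L$-frame and $a,b\colon A\to W$ p-morphisms, with $a$ onto. Suppose that $a(w),b(w)\in\partial W$ whenever $a(w)\neq b(w)$. Then $a=b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $w_0,w_1,w_2$ are distinct roots, and put $v(p_k)=\{w_k\}$. Every permutation $\pi$ of these three points extends by the identity to an automorphism of $W$. The valuation $v_\pi(p_k)=\{\pi(w_k)\}$ satisfies $v_\pi(\psi)=\pi(v(\psi))$ for every formula $\psi$.

If $\pi$ is a rotation, then $\rho_2$ is true everywhere under $(v,v_\pi)$. By (S), the truth set of each separating formula for $\rho_2$ is invariant under rotations, so it contains all or none of the $w_k$. It is then invariant under a transposition $\pi$ as well. By (S) again, $\rho_2$ is true under $(v,v_\pi)$ for this $\pi$. But it is false at the roots.

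(b) For $P\subseteq W$ put $v_P(p)=P$ and $v_P(s)=\partial W$. Let $v_\top$ denote, on any frame, the valuation that makes $p$ and $s$ true everywhere. On the generated subframe $\partial W$, the pair $(v_P,v_\top)$ satisfies $\rho_1$. So (S) gives
\begin{equation}\label{eq:boundary}
v_P(\varphi_i)\cap\partial W=v_\top(\varphi_i)\cap\partial W\qquad(i\in I).
\end{equation}
On $W$, the pair $(v_P,v_Q)$ satisfies $\rho_1$ everywhere only if $P=Q$. By (S) and \eqref{eq:boundary}, the set $P$ is therefore determined by the truth values of the $\varphi_i$ at the roots. With (a), this gives $2^{|W|}\leq2^{2|I|}$.

(c) Pull $v_P$ back along $a$ and along $b$. We claim that the two valuations obtained on $A$ give $\varphi_i$ the same value at each point $w$. This is clear if $a(w)=b(w)$. Otherwise, by \eqref{eq:boundary} and the invariance of truth under p-morphisms, both values equal the value of $\varphi_i$ at $w$ under $v_\top$.

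By (S), the two valuations satisfy $\rho_1$. At a root of $A$ the variable $s$ is false, so $a^{-1}(P)=b^{-1}(P)$. As $P$ is arbitrary, $a=b$.
\end{proof}

\begin{prop}\label{prop:nec}
If $L\supseteq K4$ satisfies {\rm(AP)} and $\rho_1,\rho_2$ separate variables, then no finite rooted $L$-frame has a defect.
\end{prop}

\begin{proof}
Lemma~\ref{lem:test}(a) excludes (D1). Lemma~\ref{lem:test}(c) excludes (D2), applied to the identity and the transposition, and (D3), applied to the two absorptions.

Suppose that $r,x,y\in W$ are as in (D4). Let $f,g\colon W\to W\setminus\{x\}$ be the absorptions with $f(x)=r$ and $g(x)=y$. By (AP) there are $a,b\colon A\to W$ with $fa=gb$ and $a$ onto. Passing to a generated subframe, we may assume that $A$ has a root that $a$ sends to $r$. The pair $(a(w),b(w))$ is always one of
\[
(r,r),\qquad(x,r),\qquad(y,x),\qquad(z,z)\ \text{ with }z\in y^*.
\]
In particular $b$ sends that root to $r$, and so it is onto.

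Define $a'(w)=x$ if $b(w)=x$, and $a'(w)=a(w)$ otherwise. We check that $a'$ is a p-morphism. On the generated subframe $b^{-1}(x^*)$ it coincides with $b$. If $b(w)=r$, then $b(R(w))=W$, so $a'(R(w))$ contains $x^*$. It contains $r$ if and only if $r\in a(R(w))$, that is, if and only if $a(w)=r$. So $a'(R(w))=R(a'(w))$ in this case too.

The maps $a$ and $a'$ differ exactly on the non-empty set $b^{-1}(x)$, where they take the values $y$ and $x$. This contradicts Lemma~\ref{lem:test}(c).
\end{proof}

\subsection{The profinite case}

For the converse, we shall divide out an equivalence relation one cluster at a time.

\begin{prop}\label{prop:suff}
Let $L\supseteq K4$ have the finite model property. If $\LF$ is regular and all finite $L$-frames are rigid, then $\LF$ is Barr exact.
\end{prop}

\begin{proof}
Let $E\to W\times W$ be an equivalence relation in $\LF$. By Theorem~\ref{thm:known}(b), we may regard $E$ as a generated subframe of the categorical product. For $a,b\colon A\to W$, write $a\sim b$ if $\langle a,b\rangle$ takes its values in $E$. This is an equivalence relation on $\Hom(A,W)$. It is preserved by precomposition, and reflected by precomposition with a surjection. It holds if and only if it holds for the restrictions to all subframes $w^*$. We also recall that finite rooted $L$-frames have no defect, by Theorem~\ref{thm:defect}; so they are plain and have at most two roots.

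\emph{Step 1. If $E$ is not the diagonal, then there are $x\in W$ and a p-morphism $h\colon x^*\to W$ such that $h(x)\neq x$, $h$ is the identity on $\partial x$, and $h\sim\iota$, where $\iota\colon x^*\to W$ is the inclusion.}

Choose $a\sim b$ with $a\neq b$ whose domain $A=r^*$ is rooted and as small as possible. Then $a=b$ on $\partial A$, and the identity is the only congruence contained in both kernels.

Suppose that neither map is injective. By Lemma~\ref{lem:plain}(b), each identifies a fusible pair. Such a pair contains a root, since otherwise both maps would identify it. But at most one fusible pair of $A$ contains a root. If there are two roots, it must be the pair of roots. If there is one, it must be $\{r,y\}$ with $y^*=\partial A$, and there is at most one such $y$ because $A$ is plain. So $a$ and $b$ identify the same pair, a contradiction.

Hence one of the maps, say $a$, is injective. Take $x=a(r)$ and $h=ba^{-1}$. Rigidity gives $h(x)\neq x$.

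\emph{Step 2. The kernel pair of the coequalizer $e\colon W\to W'$ of $\iota$ and $h$ is contained in $E$.}

Let $c,d\colon B\to W$ satisfy $ec=ed$. To prove that $c\sim d$, we may assume that $B=w^*$. If $c(w)\in C(x)$, then $c$ takes its values in $x^*$, and $c\sim hc$.

Suppose that $h(x)\in C(x)$. Then $C(x)=\{x,h(x)\}$, and by rigidity $h$ is the transposition of these points. So $e$ identifies only them. Either $d(w)=c(w)$, or $c(w)\in C(x)$ and $d(w)=hc(w)$. By rigidity, $d=c$ or $d=hc$.

Suppose that $h(x)\notin C(x)$. Then $h(C(x))$ is disjoint from $C(x)$, so every fibre of $e$ has exactly one point outside $C(x)$. If $c(w)\in C(x)$, replace $c$ by $hc$, and do likewise for $d$. This changes neither the $\sim$-classes of the maps nor their composites with $e$. Afterwards $c(w)=d(w)$, so $c=d$ by rigidity.

\emph{Step 3. If $W$ is finite, then $E$ is effective.}

We use induction on $|W|$. The diagonal is effective. Otherwise take $e$ as in Step 2, so that $|W'|<|W|$. In the calculus of relations of the regular category $\LF$ we have $ee^\circ=1$ and $e^\circ e\leq E$. Hence $E':=eEe^\circ$ is an equivalence relation on $W'$, and $e^\circ E'e=E$. By induction $E'$ is the kernel pair of some arrow $q'$. Then $E$ is the kernel pair of $q'e$.

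\emph{Step 4. $E$ is effective in general.}

Let $q$ be the coequalizer of the projections $\pi_0,\pi_1\colon E\to W$. We must show that $qc=qd$ implies $c\sim d$, and we may assume that the domain $B$ of $c$ and $d$ is finite. Coequalizers are computed in $\Set$. So for each $w\in B$ the points $c(w)$ and $d(w)$ are linked by a finite chain of pairs $(\pi_0(z),\pi_1(z))$ with $z\in E$. Let $W_0\subseteq W$ be a finite generated subframe containing all these chains. By Step 3, the restriction of $E$ to $W_0$ is the kernel pair of some $q_0$. This map is constant along each chain, so $q_0c=q_0d$. Therefore $c\sim d$.
\end{proof}

\begin{thm}\label{thm:main}
Let $L\supseteq K4$ have the finite model property. The following conditions are equivalent, where interpolation refers to global consequence in the infinitary calculus, or equivalently to {\rm(AP)}.
\begin{enumerate}
\item[\rm(i)] $\LF$ is Barr exact.
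\item[\rm(ii)] $\LF$ is a Grothendieck topos.
\item[\rm(iii)] $\LF$ is cartesian closed.
\item[\rm(iv)] Craig interpolation holds, and $\rho_1,\rho_2$ separate variables in the infinitary language.
\item[\rm(v)] Craig interpolation holds, and no finite rooted $L$-frame has a defect.
\item[\rm(vi)] Craig interpolation holds, and the forgetful functor $\LF\to\Set$ preserves equalizers.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{thm:known}(d), and (ii)$\Rightarrow$(iii) is standard. By Theorem~\ref{thm:known}, the subobjects of a frame are its generated subframes, and their pullbacks are inverse images. Generated subframes are the valuations of a variable $s$ that make $s\to\Box s$ true everywhere. So the subobject functor is represented by the dual of the profinite algebra presented by this formula~\cite[Section 4]{DG}. Thus (iii) makes $\LF$ an elementary topos, which gives (i).

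(i)$\Rightarrow$(iv) follows from Theorem~\ref{thm:known}(c) and the description of effective relations. (iv)$\Rightarrow$(v) is Proposition~\ref{prop:nec}, and (v)$\Rightarrow$(vi) is Theorem~\ref{thm:defect}. Finally, (vi)$\Rightarrow$(i) follows from Theorem~\ref{thm:known}(c) and Proposition~\ref{prop:suff}.
\end{proof}

We call a logic \emph{exact} if it has the finite model property and satisfies these conditions.

\begin{cor}
An extension of an exact logic above $K4$ that has the finite model property is exact if and only if it satisfies {\rm(AP)}.
\end{cor}

\subsection{The finitary case}

\begin{thm}\label{thm:finitary}
Let $L$ be any normal extension of $K4$. The category $\FP$ is Barr exact if and only if $L$ is tabular, satisfies {\rm(AP)}, and has no finite rooted frame with a defect. Moreover, if $L$ is not tabular, then $\rho_1$ or $\rho_2$ already defines a non-effective equivalence relation in $\FP$.
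\end{thm}

\begin{proof}
Suppose that $\rho_1$ and $\rho_2$ separate variables in the finitary language. Lemma~\ref{lem:test}(b) bounds the size of the finite rooted $L$-frames, so $L$ is tabular by (T2). This proves the last statement, and shows that we may assume $L$ to be tabular.

The variety of $L$-algebras is then locally finite, and $\FP$ is equivalent to $\LFin$. This category has finite limits, and they are preserved by the inclusion into its Ind-completion $\LF$.

Suppose that $\LFin$ is exact. Its monomorphisms remain monomorphisms in $\LF$, so they are injective. Hence every surjection is an extremal epimorphism, and therefore a regular one. Conversely, regular epimorphisms are surjective. So surjections are stable under pullback, which gives (AP). Proposition~\ref{prop:nec} now excludes the defects.

Conversely, if (AP) holds and there are no defects, then $\LF$ is exact by Theorem~\ref{thm:main}. Its full subcategory $\LFin$ is closed under finite limits and quotients, so it is exact too.
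\end{proof}

\section{Exact Logics above $K4$}\label{sec:rare}

We first compare Theorem~\ref{thm:main} with the known classification.

\begin{example}
Let $W$ be a finite reflexive rooted frame. If it contains a chain of three clusters, then the three-element chain, which has (D4), is a subreduction of it. If it has a proper cluster of non-roots, or two maximal clusters, then some subreduction has (D2). In view of (D1), only four rigid frames remain: the point, the two-element cluster, the two-element chain, and the two-element cluster below a point. None of them maps onto both the second and the third. So (AP) forbids these two from occurring together, and what is left are the five logics of~\cite{DB}.
\end{example}

The next example shows that equalizers cannot be replaced by pullbacks in Theorem~\ref{thm:main}(vi).

\begin{example}
Let $\mathbf 1$ be the reflexive point. Let $U$ and $V$ be obtained by adding a root below it, irreflexive in $U$ and reflexive in $V$. By (T1), these are the three finite rooted frames of a logic $L$. They are rigid, and every surjection between them has a section. So each map from a rooted $L$-frame lifts along each surjection in $\LFin$, and (AP) follows. Hence $L$ is exact.

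However, no point of an $L$-frame is mapped both to the root of $U$ and to the root of $V$. So the forgetful functor does not preserve weak pullbacks. By~\cite[Section 5]{DG}, local Craig interpolation fails.
\end{example}

\subsection{The exact logics above $\GL$}

The finite $\GL$-frames are the irreflexive ones. The \emph{depth} $d(w)$ is the largest $n$ for which there is a chain $w=w_0\prec\dots\prec w_n$. On these frames it is preserved by p-morphisms. The depth of a rooted frame is that of its root. A point $x$ is an \emph{immediate successor} of $w$ if $w\prec x$ and no point lies between them.

\begin{defn}
A finite $\GL$-frame is \emph{lean} if the following holds whenever $x$ is an immediate successor of $w$: at most one point $y\neq x$ of $w^*$ has the depth of $x$, and such a $y$ is not an immediate successor of $w$.
\end{defn}

\begin{lem}\label{lem:lean}
A finite $\GL$-frame is rigid if and only if it is lean.
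\end{lem}

\begin{proof}
Suppose that leanness fails at $w$ and $x$. In $w^*$, identify all points of depth $k$, for each $k<d(x)$. This is a congruence. In the quotient, the points of depth $d(x)$ are twins, and those that were immediate successors of $w$ are seen only by the root. So the quotient has (D3) or (D2).

Conversely, let the frame be lean, and let $f,g$ be p-morphisms on $w^*$ that agree at $w$. By induction on $d(w)$, it suffices to show that they agree on the immediate successors of $w$. If they do not, choose such a successor $x$ of greatest depth with $f(x)\neq g(x)$. The two maps send the set of points of depth $d(x)$ onto the same set. So there is another point $y$ of this depth, and it is unique. It is seen by an immediate successor of $w$ of greater depth, whence $f(y)=g(y)$ by induction. Now $\{f(x),f(y)\}=\{g(x),g(y)\}$ forces $f(x)=g(x)$, a contradiction.
\end{proof}

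\begin{defn}
A \emph{lean sequence} is a sequence $(P_n)_{n<\lambda}$, with $\lambda\leq\omega$, such that $P_n$ is a lean rooted frame of depth $n$, and $w^*$ is a p-morphic image of $P_{d(w)}$ for every $w\in P_n$.
\end{defn}

The condition on $P_n$ involves only the earlier terms. A finite lean sequence with $\lambda\geq1$ can always be continued, for instance by adding a root to its last term.

\begin{thm}\label{thm:gl}
Taking the logic of the frames $P_n$ is a bijection from lean sequences, up to isomorphism, onto exact logics above $\GL$. For such a logic, $\LF$ is the topos of presheaves on the category of the $P_n$ and p-morphisms. The category $\FP$ is exact if and only if the sequence is finite.
\end{thm}

\begin{proof}
Let $L$ be the logic of a lean sequence. By (T1), its finite rooted frames of depth $n$ are the p-morphic images of $P_n$. They are rigid by Lemma~\ref{lem:lean}. So for every point $w$ of depth $n$ in a frame $W$ of $\LF$, exactly one p-morphism $P_n\to W$ sends the root to $w$.

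Let $f\colon W\to Z$ and $g\colon V\to Z$ be surjections in $\LFin$. For each pair $(w,v)$ with $f(w)=g(v)$, take a copy of $P_{d(w)}$ and map its root to $w$ and to $v$. The two composites into $Z$ agree by rigidity. The disjoint union of these copies witnesses (AP). So $L$ is exact. The sequence is determined by $L$, since $P_n$ is its largest rooted frame of depth $n$.

Conversely, let $L\supseteq\GL$ be exact. Its finite frames are lean. In a lean frame, a point has at most one immediate successor of each depth, so a lean rooted frame of depth $n$ has at most $2^n$ points. Whenever rooted $L$-frames of depth $n$ exist, let $P_n$ be one with the largest number of points.

If $W$ is another, apply (AP) to the maps of $P_n$ and $W$ onto the chain of depth $n$. A point of depth $n$ in the resulting frame generates a subframe that maps onto both $P_n$ and $W$. By maximality, this subframe is isomorphic to $P_n$. So $W$ is an image of $P_n$. Hence the $P_n$ form a lean sequence, and $L$ is its logic.

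We saw that $\Hom(P_n,W)$ is the set of points of depth $n$ in $W$. So the functors $\Hom(P_n,-)$ preserve colimits and jointly reflect isomorphisms. The description by presheaves follows from~\cite[Theorem 5.26]{Kelly}. The last statement follows from Theorem~\ref{thm:finitary}.
\end{proof}

\begin{cor}
There are continuum many exact logics above $\GL$.
\end{cor}

\begin{proof}
Let $J\subseteq\{2,3,\dots\}$. Let $P_n$ be the chain of depth $n$ if $n\notin J$. If $n\in J$, add to this chain a point of depth $0$ that is seen only by the root. This is a lean sequence, and it determines $J$.
\end{proof}

For $J=\emptyset$ we recover the example of finite strict linear orders from~\cite{DG}.

\subsection{Undecidability}

As in~\cite{DG}, $K4+_f\Sigma$ denotes the logic of the finite frames that validate $K4$ and $\Sigma$. The simulation in the next proof follows the method of Chagrov~\cite{Chagrov}; see also~\cite[Chapter 16]{CZ}. What it has to achieve here is that all frames are rigid unless they contain a complete run.

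\begin{thm}\label{thm:undec}
It is undecidable, given a finite set $\Sigma$ of formulas, whether $K4+_f\Sigma$ is exact.
\end{thm}

\begin{proof}
Consider a deterministic two-counter machine with states $1,\dots,N$, started in the configuration $(1,0,0)$. It is undecidable whether such a machine visits only finitely many configurations. Otherwise we could decide the halting problem~\cite{Minsky}, by running the machine, in the finite case, until it halts or repeats a configuration.

We use the variable-free formulas
\begin{align*}
\eta&=\Box^+\Diamond\top, &
\alpha_n&=\Box^{n+1}\bot\wedge\Diamond^n\top,\\
\beta&=\Diamond\eta\wedge\Diamond\alpha_0\wedge\neg\Diamond\alpha_1, &
\gamma&=\Diamond\eta\wedge\Diamond\alpha_1\wedge\neg\Diamond\alpha_2\wedge\neg\Diamond\beta,\\
\delta&=\Diamond\beta\wedge\Diamond\gamma, &
\varepsilon_s&=\delta\wedge\neg\Diamond\delta\wedge\Diamond\alpha_s\wedge\neg\Diamond\alpha_{s+1}.
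\end{align*}
The formulas $\eta$, $\alpha_n$, $\beta$, $\gamma$, $\delta$ are pairwise incompatible. Write $\Diamond_\chi\psi$ for $\Diamond(\chi\wedge\psi)$, and $\mu_\chi$ for $\chi\wedge q\wedge\neg\Diamond_\chi q$. The first axioms of $\Sigma$ are
\begin{gather*}
\eta\vee\beta\vee\gamma\vee\delta\vee\Box^{N+1}\bot,\\
\Diamond^+(\chi\wedge p)\to\Box^+(\chi\to p)\qquad(\chi\in\{\eta,\alpha_0,\dots,\alpha_N\}),\\
\Diamond_\chi q\to\Diamond\mu_\chi,\qquad\Diamond(\mu_\chi\wedge p)\to\Box(\mu_\chi\to p)\qquad(\chi\in\{\beta,\gamma\}).
\end{gather*}
On a finite rooted frame, the second line says that each listed $\chi$ holds at one point at most. The third says that the $\beta$-points form an irreflexive chain, and so do the $\gamma$-points. Hence the points that do not satisfy $\delta$ can be named $o$, $a_n$ ($n\leq N$), $b_n$ and $c_n$, in such a way that
\begin{align*}
R(o)&=\{o\}, & R(b_n)&=\{o,a_0\}\cup\{b_i\mid i<n\},\\
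R(a_n)&=\{a_i\mid i<n\}, & R(c_n)&=\{o,a_0,a_1\}\cup\{c_i\mid i<n\}.
\end{align*}
A point satisfying $\delta\wedge\neg\Diamond\delta$ sees exactly $o$, $a_0,\dots,a_s$, $b_0,\dots,b_m$ and $c_0,\dots,c_n$, for some $s\in\{1,\dots,N\}$ and some $m,n$. It satisfies $\varepsilon_s$, and we say that it \emph{represents} the configuration $(s,m,n)$.

Put
\[
\xi_k=\Diamond_\beta^{k+1}p\wedge\neg\Diamond_\beta^{k+2}p,\qquad
\zeta_k=\Diamond_\gamma^{k+1}q\wedge\neg\Diamond_\gamma^{k+2}q.
\]
At a point representing $(s,m,n)$, the formula $\xi_k$ holds if and only if $m-k$ is the least index $i$ such that $b_i$ satisfies $p$. The formula $\zeta_k$ behaves likewise for $n$, $c_i$ and $q$. Let $\xi_\top$ and $\zeta_\top$ be $\xi_0$ and $\zeta_0$ with $\top$ substituted for the variable; they express $m=0$ and $n=0$.

We add to $\Sigma$ the axiom $\Diamond\delta\to\Diamond(\varepsilon_1\wedge\xi_\top\wedge\zeta_\top)$. For an instruction in state $s$ that increases the first counter and passes to $t$, we add
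\[
\Diamond(\varepsilon_s\wedge\xi_0\wedge\zeta_0)\to\Diamond(\varepsilon_t\wedge\xi_1\wedge\zeta_0).
\]
For an instruction that decreases it and passes to $t$, or passes to $t'$ if it is zero, we add
\begin{align*}
\Diamond(\varepsilon_s\wedge\xi_1\wedge\zeta_0)&\to\Diamond(\varepsilon_t\wedge\xi_0\wedge\zeta_0),\\
\Diamond(\varepsilon_s\wedge\xi_\top\wedge\zeta_0)&\to\Diamond(\varepsilon_{t'}\wedge\xi_\top\wedge\zeta_0).
\end{align*}
The second counter is treated symmetrically. In the presence of the first axioms, these hold in a finite frame if and only if, for every point satisfying $\Diamond\delta$, the set of configurations represented by its successors contains $(1,0,0)$ and is closed under the steps of the machine. For the direction from left to right, interpret $p$ and $q$ as singletons.

Suppose that the machine visits infinitely many configurations. Then no point of a finite frame for $\Sigma$ satisfies $\Diamond\delta$. So in a finite rooted frame for $\Sigma$ only the root can satisfy $\delta$, and distinct points are distinguished by variable-free formulas. It follows that p-morphisms out of such a frame are injective and that its only automorphism is the identity. Thus it is rigid. Also (AP) holds, because points with the same image in a frame generate isomorphic subframes. By Theorem~\ref{thm:main}, the logic is exact.

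Suppose that the machine visits finitely many configurations. Take $o$, $a_0,\dots,a_N$, sufficiently many $b_i$ and $c_i$, and one point representing each visited configuration. Add a cluster of three roots that see everything. This frame validates $\Sigma$ and has (D1), so the logic is not exact.
\end{proof}

\section{Conclusions, open problems and further work}\label{sec:concl}

Above $K4$, exactness for profinite algebras is interpolation together with the absence of four defects, and exactness for finitely presented algebras requires tabularity in addition. Three questions remain.

\begin{enumerate}
\item[1.] We have no criterion for non-transitive logics, and Theorem~\ref{thm:main} does not extend to them as it stands. Consider the frame on $\{a,b,c,d\}$ in which $a,b,c$ see one another but not themselves, $c$ also sees $d$, and $d$ sees nothing. The finite rooted frames of its logic are the frame itself, its quotient identifying $a$ with $b$, and the point $d$. A locally finite frame for this logic amounts to a $\mathbb Z_2$-set with an invariant map to a set, so these frames form a presheaf topos. Yet the transposition of $a$ and $b$ fixes the root $c$. What replaces rigidity in general?

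\item[2.] Does exactness of $\FP$ imply tabularity for every normal modal logic with the finite model property? The counting argument of Lemma~\ref{lem:test}(b) bounds a frame in terms of the number of its roots. Outside the transitive case, $\rho_2$ no longer bounds that number.

\item[3.] Theorem~\ref{thm:gl} builds the exact logics above $\GL$ by induction on depth. With reflexive points, depth is no longer preserved by p-morphisms. It would be useful to have a similar construction for all amalgamation classes of rigid transitive frames.
\end{enumerate}

\end{document}
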